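\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\bf Line-breaking constructions of the L\'evy trees\\ and their speed of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two line-breaking constructions of the L\'evy tree associated with an arbitrary critical or subcritical branching mechanism of infinite variation. The second one produces the tree with a prescribed mass and proves a conjecture of Goldschmidt and Hill, with no regularity assumption. Whenever the L\'evy tree is compact, we also show that its Hausdorff distance to the tree formed by the first $p$ segments has Gumbel fluctuations around an explicit centring. For the stable trees, we find the law of this distance for every $p$.
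\end{abstract}

\section*{Introduction}

The genealogy of a continuous-state branching process with branching mechanism $\psi$ is described by a random $\R$-tree $\T_\psi$, the L\'evy tree of Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG02,DLG05}. This tree is determined by its \emph{marginals} $\T_{\psi,p}$, $p\ge1$, the subtrees spanned by the root and the first $p$ terms of a sequence of independent uniform leaves. A \emph{line-breaking construction} generates the marginals directly, by gluing one segment at each step.

Aldous \cite{Aldous} found such a construction for the Brownian tree: the half-line is cut at the points of a Poisson process of intensity $t\,\d t$, and each piece is glued at a uniform point of the previous ones. Goldschmidt and Haas \cite{GH} treated the stable trees, $\psi(\lambda)=\lambda^\alpha$ with $\alpha\in(1,2]$, by means of a Markov chain with Mittag-Leffler marginals; see also Rembart and Winkel \cite{RW}. Their algorithm relies on self-similarity and on the explicit law of the shapes of the stable marginals.

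Two later lines of work are close to ours. Aldous, Miermont and Pitman \cite{AMP} predicted that L\'evy trees are mixtures of inhomogeneous continuum random trees, which are themselves defined by line-breaking. Blanc-Renaudie \cite{BR} proved this for the L\'evy trees that are Gromov--Prokhorov limits of Galton--Watson trees, and Wang \cite{Wang} proved it for the stable trees, with the jumps of the stable excursion as parameters. More recently, Goldschmidt and Hill \cite{GHill} built the stable tree by replacing the intensity $t$ in Aldous' construction by a Markov process, namely an $(\alpha-1)$-stable subordinator under an explicit change of measure. They showed that this change of measure makes sense for certain other L\'evy processes, which have smooth densities and a L\'evy measure with all exponential moments. They conjectured that their construction extends to other L\'evy trees, at least under regularity conditions.

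In this paper we prove the following.
\begin{itemize}
\item Every L\'evy tree, compact or not, can be built from exponential random variables and subordinators by an explicit algorithm (Theorem \ref{thm:I}). This is a branch-by-branch version of the growth process of Duquesne and Winkel \cite{DW07}.
\item The conjecture of Goldschmidt and Hill holds for every L\'evy tree (Theorem \ref{thm:II}). Their change of measure involves a density, which may fail to exist even for a compact tree. We replace it by a first-passage kernel, and recover their formula when there are bounded densities.
\item For every compact L\'evy tree, conditioned on its mass, the Hausdorff distance between $\T_{\psi,p}$ and $\T_\psi$ has a Gumbel limit after an explicit centring and scaling (Theorem \ref{thm:rate}).
\end{itemize}
The last result is new, as far as we know, even in the setting of \cite{GH}. There it shows that the error after $p$ steps is $p^{-(1-1/\alpha)}(\log p+\kappa_\alpha+\mathrm{Gumbel}+o(1))$ in distribution, for an explicit constant $\kappa_\alpha$. Upper bounds on such distances are the usual way of proving compactness in line-breaking constructions \cite{Aldous,BRcomp,GHill}, and Curien and Haas \cite{CH} obtained polynomial rates for the uniform gluing of segments with deterministic lengths.

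Section \ref{sec:main} contains the constructions and the statements. In Section \ref{sec:DR} we study the transformed subordinator. The constructions are justified in Section \ref{sec:proofs}, and their speed of convergence is found in Section \ref{sec:rate}. Section \ref{sec:compl} contains an example without densities and a comparison with the Markov chain of \cite{GH}.

\section{Main results}\label{sec:main}

\subsection{L\'evy trees}

We work in the framework of \cite{DLG02}. Thus
\[
\psi(\lambda)=a\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\nu(\d x),
\]
where $a,\beta\ge0$, $\int(x\wedge x^2)\,\nu(\d x)<\infty$, and either $\beta>0$ or $\int_{(0,1)}x\,\nu(\d x)=\infty$. For $q>0$, the function $\psi_q(\lambda)=\psi(q+\lambda)-\psi(q)$ belongs to the same class.

Let $X$ be the L\'evy process with $\E[e^{-\lambda X_t}]=e^{t\psi(\lambda)}$, and let $\tau_x=\inf\{t:X_t=-x\}$. Then $\tau$ is a driftless subordinator with Laplace exponent $\psi^{-1}$ \cite[Theorem VII.1]{Bertoin}. We write $n$ for its L\'evy measure. Let $\bN$ be the excursion measure of $X$ above its infimum and $\sigma$ the duration of the excursion. The distribution of $\sigma$ under $\bN$ is $n$, so that
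\begin{equation}\label{eq:mass}
\bN\big[1-e^{-\psi(q)\sigma}\big]=q,\qquad \bN\big[\sigma e^{-\psi(q)\sigma}\big]=1/\psi'(q).
\end{equation}
The conditional law $\bN(\,\cdot\mid\sigma=m)$ is defined for $n$-almost every $m$.

The height process of the excursion and $p$ independent uniform times in $[0,\sigma]$ define the marginal $\T_{\psi,p}$ \cite[Section 3.2]{DLG02}. We regard it as an unordered rooted tree with edge-lengths, whose leaves are labelled $1,\dots,p$. The L\'evy tree $\T_\psi$ is the completion of $\bigcup_p\T_{\psi,p}$. It is compact if and only if Grey's condition
\begin{equation}\tag{G}\label{G}
\int_1^\infty\frac{\d\lambda}{\psi(\lambda)}<\infty
\end{equation}
holds (see \cite{DW26} for a study of the non-compact case). Under \eqref{G}, it is the tree coded by the height process. It then carries a measure $\mu$ of total mass $\sigma$, and the labelled leaves are an i.i.d.\ sample from $\mu/\sigma$. We denote its root by $\rho$ and its height by $H$.

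\subsection{A subordinator and its transform}

Let $S$ be the subordinator with Laplace exponent $\psi'$. It has drift $2\beta$ and L\'evy measure $x\,\nu(\d x)$, and is sent to $\infty$ at rate $a$. \emph{By convention, every functional of $(S_u)_{u\le t}$ vanishes on $\{S_t=\infty\}$.} Our assumptions ensure that $S$ is strictly increasing before it is killed. Define a kernel from $[0,\infty)$ to $(0,\infty)$ by
\[
K(x,\d m)=\frac1x\,\P(\tau_x\in\d m)\quad(x>0),\qquad K(0,\d m)=n(\d m).
\]
We will sometimes consider the following condition, which is implied by the assumptions of \cite[Theorem 2.1]{GHill} and holds for the stable processes:
\begin{equation}\tag{D}\label{D}
\text{for every $t>0$, the variable $X_t$ has a bounded density $f_t$.}
\end{equation}

\begin{prop}\label{prop:M}
$\mathrm{(i)}$ There is a unique measure $\bM$ on pairs $(m,\tilde S)$, where $m>0$ and $\tilde S$ is a finite increasing c\`adl\`ag path, such that for all $t\ge0$ and $F\ge0$,
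\begin{equation}\label{eq:M}
\bM\big[F(m,(\tilde S_u)_{u\le t})\big]=\E\left[\int F(m,(S_u)_{u\le t})\exp\Big(\frac1m\int_0^tS_u\,\d u\Big)K(S_t,\d m)\right].
\end{equation}
Under $\bM$, the distribution of $m$ is $n$, and $(m,\tilde S_t)_{t\ge0}$ is a time-homogeneous Markov process. We write $\bM^{(m)}$ for the conditional law of $\tilde S$ given $m$.

$\mathrm{(ii)}$ Under \eqref{D}, we may take $f_t(x)$ to be jointly continuous. For every $m>0$, we then have $f_m>0$ on $(-\infty,0]$, and
\begin{equation}\label{eq:mart}
\exp\Big(\frac1m\int_0^tS_u\,\d u\Big)\frac{f_m(-S_t)}{f_m(0)},\qquad t\ge0,
\end{equation}
is a martingale of mean one. The laws obtained from that of $S$ by these changes of measure form a version of $(\bM^{(m)})_{m>0}$.
\end{prop}

For $m=1$, \eqref{eq:mart} is the change of measure introduced in \cite{GHill}.

\subsection{Line-breaking constructions}

A \emph{weighted segment of parameter $q>0$} is a segment $[0,L]$, where $L$ is exponential with rate $\psi'(q)$, together with a measure on it called its \emph{weight}. This measure is the Stieltjes measure of an independent subordinator with drift $2\beta$ and L\'evy measure $xe^{-qx}\nu(\d x)$. In the first algorithm, $w_p$ denotes the sum of the weights of the segments of $\T_p$, seen as a measure on $\T_p$, and $W_p$ is its total mass.

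\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textsc{Line-breaking construction of a L\'evy tree (I)}
\begin{itemize}
\item Fix $Q_1=q>0$. Let $\T_1$ be a weighted segment of parameter $Q_1$, rooted at $0$.
\item For $p\ge1$, given the first $p$ steps:
\begin{enumerate}
\item Set $Q_{p+1}=Q_p+E_p/W_p$, with $E_p$ a new standard exponential variable.
\item Choose a point of $\T_p$ according to $w_p/W_p$.
\item Glue at this point the origin of a new weighted segment of parameter $Q_{p+1}$. This gives $\T_{p+1}$.
\end{enumerate}
\end{itemize}
\end{minipage}}
\end{center}

We write $\bP_q$ for the law of this construction. The free end of the $p$th segment receives the label $p$. Let $\Gamma_0=0$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a standard Poisson process independent of everything else.

\begin{thm}\label{thm:I}
For every $q>0$, the sequence $(\T_p,\psi(Q_p))_{p\ge1}$ has the same law under $\bP_q$ as
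\[
\big(\T_{\psi,p},\ \psi(q)+\Gamma_{p-1}/\sigma\big)_{p\ge1}\quad\text{under the probability measure }\psi'(q)\,\sigma e^{-\psi(q)\sigma}\bN .
\]
Under $\int_0^\infty\bP_q\,\d q$, it is distributed as $(\T_{\psi,p},\Gamma_p/\sigma)_{p\ge1}$ under $\bN$. In particular, the completion of $\bigcup_p\T_p$ is then a L\'evy tree, with mass $\lim_p p/\psi(Q_p)$.
\end{thm}

In the second algorithm, the mass $m$ is fixed in advance.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textsc{Line-breaking construction of a L\'evy tree (II)}
\begin{itemize}
\item Sample $\tilde S$ from $\bM^{(m)}$. Given $\tilde S$, let $Y_1<Y_2<\cdots$ be the points of a Poisson process on $\R_+$ of intensity $m^{-1}\tilde S_t\,\d t$.
\item Let $\T_1=[0,Y_1]$, rooted at $0$.
\item For $p\ge1$, choose $Z_p\in[0,Y_p]$ according to $\d\tilde S/\tilde S_{Y_p}$, and glue $(Y_p,Y_{p+1}]$ onto $\T_p$ at $Z_p$. This gives $\T_{p+1}$.
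\end{itemize}
\end{minipage}}
\end{center}

\begin{thm}\label{thm:II}
For every $\psi$ and $n$-almost every $m$, the sequence $(\T_p)_{p\ge1}$ given by \textsc{(II)} has the law of $(\T_{\psi,p})_{p\ge1}$ under $\bN(\,\cdot\mid\sigma=m)$. Hence the completion of $\bigcup_p\T_p$ is the L\'evy tree of mass $m$.

Under \eqref{D}, define $\bM^{(m)}$ by \eqref{eq:mart} for every $m>0$. Then the law of each $\T_p$ is continuous in $m$ for the total variation distance. It is therefore the unique continuous version of the law of $\T_{\psi,p}$ given $\sigma=m$.
\end{thm}

\subsection{Speed of convergence}

Let $D_p=\sup_{x\in\T_\psi}d(x,\T_{\psi,p})$ be the Hausdorff distance between the L\'evy tree and its $p$th marginal. It can only tend to $0$ if the tree is compact, so we assume \eqref{G}. Set
\[
\delta(q)=\int_{1/\psi'(q)}^\infty\frac{\d\lambda}{\psi(q+\lambda)-\psi(q)} .
\]

\begin{thm}\label{thm:rate}
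Assume \eqref{G}. For $n$-almost every $m$ and every $y\in\R$, with $q=\psi^{-1}(p/m)$,
\[
\bN\Big(\psi'(q)\big(D_p-\delta(q)\big)\le y\ \Big|\ \sigma=m\Big)\underset{p\to\infty}{\longrightarrow}\exp(-me^{-y}).
\]
\end{thm}

In general we make no claim about an $n$-null set of masses. In the stable case scaling removes this restriction, and there is an exact formula. We use the normalization of \cite{GH}: the tree $\T_\alpha$ is the L\'evy tree of mass $1$ for $\psi(\lambda)=\lambda^\alpha$, with distances multiplied by $\alpha$. Let $D_{\alpha,p}$ be its Hausdorff distance to its $p$th marginal. This is also the error after $p$ steps of the algorithms of \cite{GH}.

\begin{prop}\label{prop:stable}
Let $\alpha\in(1,2]$ and $p\ge1$. Let $G_p\sim\mathrm{Gamma}(p-1/\alpha)$ be independent of $D_{\alpha,p}$, and let $B_p\sim\mathrm{Beta}(p-1/\alpha,1)$. Then
\[
G_p^{1-1/\alpha}D_{\alpha,p}\overset{\mathrm{(d)}}{=}\int_0^{B_p}\frac{t^{-1/\alpha}}{1-t}\,\d t .
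\]
Consequently, with $\kappa_\alpha=\int_0^1(t^{-1/\alpha}-1)(1-t)^{-1}\d t$, for every $y\in\R$,
\[
\P\big(p^{1-1/\alpha}D_{\alpha,p}\le\log p+\kappa_\alpha+y\big)\underset{p\to\infty}{\longrightarrow}\exp(-e^{-y}).
\]
\end{prop}

\section{Distributional relationships}\label{sec:DR}

\subsection{The change of measure}

Proposition \ref{prop:M} rests on the next identity. When $K$ has a density, it is the harmonicity relation obtained in \cite{GHill} by Fourier inversion and contour integration. Using real exponential moments instead lets us dispense with all assumptions.

\begin{lem}\label{lem:harm}
For all $x,t\ge0$ and all measurable $g:(0,\infty)\to\R_+$,
\begin{equation}\label{eq:harm}
\E\left[\int g(m)\exp\Big(\frac1m\int_0^t(x+S_u)\,\d u\Big)K(x+S_t,\d m)\right]=\int g(m)K(x,\d m).
\end{equation}
\end{lem}

\begin{proof}
Fix $m>0$, and let $V$ be distributed as $-X_m$ and independent of $S$. We claim that, for every measurable $F:\R\to\R_+$,
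\begin{equation}\label{eq:key}
\E\left[F(V-S_t)\exp\Big(\frac1m\int_0^t(V-S_t+S_u)\,\d u\Big)\right]=\E[F(V)].
\end{equation}
It suffices to check this for $F(x)=e^{\lambda x}$, $\lambda\ge0$. Since $\int_0^t(S_t-S_u)\,\d u=\int_0^tu\,\d S_u$, the left-hand side is then
\[
\E\big[e^{(\lambda+t/m)V}\big]\,\E\Big[e^{-\int_0^t(\lambda+u/m)\,\d S_u}\Big]
=\exp\Big(m\psi\big(\lambda+\tfrac tm\big)-\int_0^t\psi'\big(\lambda+\tfrac um\big)\d u\Big)=e^{m\psi(\lambda)},
\]
as required.

Kendall's identity \cite[Corollary VII.3]{Bertoin} states that
\begin{equation}\label{eq:kendall}
K(y,\d m)\,\d y=m^{-1}\,\P(-X_m\in\d y)\,\d m\quad\text{on }(0,\infty)^2.
\end{equation}
Let $g$ be continuous with support in $[\varepsilon,1/\varepsilon]$. In \eqref{eq:key}, take $F$ vanishing on $(-\infty,0]$ and integrate against $g(m)m^{-1}\d m$. By \eqref{eq:kendall} and the substitution $y=x+S_t$, the two sides of \eqref{eq:harm} have the same integral against $F(x)\,\d x$. So they agree for Lebesgue-almost every $x>0$.

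The map $y\mapsto K(y,\cdot)$ is vaguely continuous on $[0,\infty)$. At $0$, this is the usual description of a L\'evy measure as a small-time limit. Hence $\Phi(y,c)=\int g(m)e^{c/m}K(y,\d m)$ is continuous on $\R_+^2$. It is bounded on $\{c\le ty\}$, because for $y\ge1$ and $r=\psi(t/\varepsilon)$,
\[
\Phi(y,c)\le\|g\|_\infty\,e^{ty/\varepsilon}\,\P(\tau_y\le1/\varepsilon)\le\|g\|_\infty\,e^{ty/\varepsilon}e^{r/\varepsilon-y\psi^{-1}(r)}=\|g\|_\infty\,e^{r/\varepsilon}.
\]
By dominated convergence, both sides of \eqref{eq:harm} are continuous in $x\ge0$, so they agree everywhere. This identifies two Radon measures on $(0,\infty)$, and the result follows for all $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:M}]
(i) By Lemma \ref{lem:harm} and the Markov property of $S$, the measures on the right of \eqref{eq:M} are consistent as $t$ varies, and their first marginal is $n$. Kolmogorov's theorem, applied on the sets $\{m>\varepsilon\}$ of finite measure, yields $\bM$. More generally, Lemma \ref{lem:harm} shows that the measure
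\[
F\longmapsto\E\left[\int F(m,(x+S_u)_{u\le t})\,e^{m^{-1}\int_0^t(x+S_u)\d u}\,K(x+S_t,\d m)\right]
\]
can be disintegrated as $K(x,\d m)P_t(m,x;\cdot)$, for a probability kernel $P_t$. Apply \eqref{eq:M} at time $s+t$ and the Markov property of $S$ at time $s$. We find that the conditional law of $(\tilde S_{s+u})_{u\le t}$ given $m$ and $(\tilde S_u)_{u\le s}$ is $P_t(m,\tilde S_s;\cdot)$.

(ii) A bounded density is square integrable, so the characteristic function of $X_{2t}$ is integrable for every $t>0$. Fourier inversion gives a jointly continuous version of $f$. By \eqref{eq:kendall} and vague continuity, $K(x,\d m)=m^{-1}f_m(-x)\,\d m$ for every $x\ge0$.

Now fix $m$. From \eqref{eq:key},
\begin{equation}\label{eq:harmf}
\E\Big[e^{m^{-1}\int_0^t(x+S_u)\d u}f_m(-x-S_t)\Big]=f_m(-x)
\end{equation}
for almost every $x\ge0$. Since $f_m=f_{m/2}*f_{m/2}$, we have $f_m(-y)\le2\|f_{m/2}\|_\infty\P(-X_{m/2}\ge y/2)$, which decays faster than any exponential. Dominated convergence extends \eqref{eq:harmf} to all $x\ge0$.

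Suppose that $f_m(-x)=0$ for some $x\ge0$. The process $S$ has a positive drift or an infinite L\'evy measure, so the supports of the variables $S_t$, $t>0$, have a dense union in $\R_+$. By \eqref{eq:harmf}, $f_m$ vanishes on $(-\infty,-x]$. This gives $m\psi(\lambda)\le\lambda x$ for all $\lambda$, whereas $\psi(\lambda)/\lambda\to\infty$. So $f_m>0$ on $(-\infty,0]$. The martingale property follows from \eqref{eq:harmf}, and the last assertion from \eqref{eq:M}.
\end{proof}

\subsection{The first cut}

Let $L_1$ be the length of $\T_1$ in construction (II), that is $L_1=Y_1$, and set $\chi_u(m)=\bM^{(m)}(L_1>u)$. The next bound will only be needed in Section \ref{sec:rate}. Its proof uses a finite-horizon form of the description of the intensity by exponential clocks which is used for inhomogeneous continuum random trees \cite{BRcomp,GHill}.

\begin{lem}\label{lem:doubling}
There is a universal constant $C$ such that, for every $u>0$, we have $\chi_{2u}(m)\ge\chi_u(m)^C$ for $n$-almost every $m$.
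\end{lem}

\begin{proof}
Condition on $S_{2u}<\infty$ and on the sizes $\theta_i$ of the jumps of $S$ in $[0,2u]$, listed in non-increasing order with ties broken at random. The jump times $t_i$ are then independent and uniform on $[0,2u]$. In \eqref{eq:M} with $t=2u$, the kernel $K(S_{2u},\cdot)$ depends only on the sizes, while the exponential factor is proportional to $\prod_ie^{-\theta_it_i/m}$. So under $\bM$, given $m$ and $(\theta_i)$, the $t_i$ are independent, with densities proportional to $e^{-\theta_it/m}$ on $[0,2u]$. For $j=1,2$, the conditional probability of $\{L_1>ju\}$ is the conditional mean of $\exp(-m^{-1}\int_0^{ju}\tilde S_t\,\d t)$, which equals
\[
e^{-\beta j^2u^2/m}\prod_i\varrho_j(\theta_iu/m),\quad\text{where}\quad\varrho_1(c)=\frac{(1+c)e^c-1}{e^{2c}-1},\quad\varrho_2(c)=\frac{2c}{e^{2c}-1}.
\]
Both functions map $(0,\infty)$ continuously into $(0,1)$. The ratio $\log\varrho_2/\log\varrho_1$ tends to $4$ at $0$ and to $2$ at $\infty$, so it is bounded by some $C\ge4$. The inequality therefore holds conditionally on $(\theta_i)$, and Jensen's inequality removes the conditioning.
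\end{proof}

\section{Edge-lengths, weights and shapes}\label{sec:proofs}

We compare both algorithms with the L\'evy tree through a single $\sigma$-finite measure. We first recall the result that we need on the marginals. It is \cite[Theorem 3.2.1]{DLG02}, together with the remark which follows it and removes condition \eqref{G}.

\begin{thm}[Duquesne and Le Gall]\label{thm:DLG}
Let $q>0$, and mark $[0,\sigma]$ by a Poisson process of rate $\psi(q)$. Under $\bN$ conditioned on there being at least one mark, the ordered tree spanned by the marks is a Galton--Watson tree with exponential lifetimes of rate $\psi'(q)$ and offspring generating function
\[
\sum_k\xi(k)s^k=s+\frac{\psi((1-s)q)}{q\psi'(q)} .
\]
\end{thm}

Call \emph{shape} a finite unordered rooted tree with labelled leaves, a root of degree $1$ and no vertex of degree $2$. Let $\mathrm t$ be a shape with $p$ leaves, and let $k_v\ge2$ be the number of children of its branch-point $v$.

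\begin{lem}\label{lem:marg}
Under $\sigma^pe^{-\psi(q)\sigma}\bN$, the distribution of the edge-lengths $(l_e)$ of $\T_{\psi,p}$, restricted to the event that its shape is $\mathrm t$, is
\begin{equation}\label{eq:marg}
\exp\Big(-\psi'(q)\sum_el_e\Big)\prod_v\big|\psi^{(k_v)}(q)\big|\ \prod_e\d l_e .
\end{equation}
\end{lem}

\begin{proof}
Label the marks in a uniform random order. By \eqref{eq:mass}, the event that there is a mark has measure $q$. The shape $\mathrm t$ has $\prod_vk_v!$ planar orderings. So the distribution in the statement, multiplied by $\psi(q)^p/p!$, is
\[
\frac{q}{p!}\,\xi(0)^p\prod_vk_v!\,\xi(k_v)\prod_e\psi'(q)e^{-\psi'(q)l_e}\d l_e .
\]
Here $\xi(0)=\psi(q)/(q\psi'(q))$ and $k!\,\xi(k)=q^{k-1}|\psi^{(k)}(q)|/\psi'(q)$ for $k\ge2$. The prefactors $\psi'(q)$ cancel, as there is one edge for each leaf and each branch-point. The powers of $q$ cancel because $\sum_v(k_v-1)=p-1$.
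\end{proof}

\subsection{A measure on line-breaking data}

The first $p$ steps of either algorithm are recorded by a triple $\omega=(y,s,z)$. It consists of cut-points $0<y_1<\dots<y_p$, an increasing path $s$ on $[0,y_p]$, and gluing points $z_i\in[0,y_i]$ for $1\le i<p$. For algorithm (I), we lay the segments end to end and let $s$ be the distribution function of the weights. Write $\Theta(\omega)$ for the labelled tree obtained by gluing, and $W=s(y_p)$. Define a measure $\Lambda_p$ by
\[
\Lambda_p[F]=\int_{0<y_1<\dots<y_p}\d y\ \E\left[\int_{[0,y_1]}\d S_{z_1}\cdots\int_{[0,y_{p-1}]}\d S_{z_{p-1}}\,F\big(y,(S_u)_{u\le y_p},z\big)\right].
\]

\begin{prop}\label{prop:Lambda}
For all $p\ge1$, $q>0$ and $F\ge0$,
\[
\Lambda_p\big[e^{-qW}F(\Theta)\big]=\bN\big[\sigma^pe^{-\psi(q)\sigma}F(\T_{\psi,p})\big].
\]
\end{prop}

\begin{proof}
Let $S^q$ be the subordinator with drift $2\beta$ and L\'evy measure $xe^{-qx}\nu(\d x)$. The Esscher transform gives, for $G\ge0$,
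\begin{equation}\label{eq:esscher}
\E\big[e^{-qS_t}G((S_u)_{u\le t})\big]=e^{-t\psi'(q)}\,\E\big[G((S^q_u)_{u\le t})\big].
\end{equation}
By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the mean of the random measure $(\d S^q)^{\otimes(p-1)}$ is a sum over the partitions $\Pi$ of $\{1,\dots,p-1\}$. In the term indexed by $\Pi$, the $z_i$ with $i$ in a block $B$ take a common value $z_B$, and these values are distributed according to $\prod_{B\in\Pi}c_{|B|}\,\d z_B$, where
\[
c_j=2\beta\,\1_{\{j=1\}}+\int x^{j+1}e^{-qx}\nu(\d x)=\big|\psi^{(j+1)}(q)\big| .
\]
Thus $e^{-qW}\Lambda_p$ gives to $(y,\Pi,(z_B))$ the distribution
\[
e^{-\psi'(q)y_p}\prod_{B\in\Pi}\big|\psi^{(|B|+1)}(q)\big|\,\1_{\{0<z_B<y_{\min B}\}}\,\d z_B\ \d y .
\]
Almost everywhere, the points $y_i$ and $z_B$ are distinct. The tree $\Theta$ then has one branch-point for each block $B$, with $|B|+1$ children, and its edge-lengths are the spacings between $0$ and these points.

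Conversely, a labelled tree with edge-lengths comes from exactly one $(y,\Pi,(z_B))$: its $i$th segment must be the path to leaf $i$ from the subtree spanned by the root and the previous leaves. Fixing the shape amounts to fixing $\Pi$ and the relative order of the points. The spacings then range freely over $(0,\infty)$, their sum is $y_p$, and the passage from points to spacings preserves Lebesgue measure. We obtain \eqref{eq:marg}.
\end{proof}

\subsection{Proofs of the constructions}

A labelled tree with $p$ leaves determines the subtrees spanned by its first leaves. It is therefore enough to identify the law of $\T_p$ for each $p$, jointly with $Q_1,\dots,Q_p$ in case (I).

\begin{proof}[Proof of Theorem \ref{thm:I}]
By \eqref{eq:esscher}, the length $l$ and the weight of a segment of parameter $q$ have law $\psi'(q)e^{-qS_l}\,\d l\,\P((S_u)_{u\le l}\in\cdot)$. At step $i$, the factor $W_i$ in the density of $Q_{i+1}-Q_i$ cancels the normalization of $w_i$. With $q_1=q$ and $W_0=0$, the law of $(Q_2,\dots,Q_p,\omega)$ under $\bP_q$ is therefore
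\[
\prod_{i=1}^p\psi'(q_i)e^{-q_i(W_i-W_{i-1})}\prod_{i=1}^{p-1}e^{-W_i(q_{i+1}-q_i)}\ \d q_2\cdots\d q_p\,\Lambda_p(\d\omega)
\]
on $\{q_1<\dots<q_p\}$. The exponents sum to $-q_pW$. In the variables $r_i=\psi(q_i)$, this law is
\begin{equation}\label{eq:lawI}
\psi'(q)\,e^{-\psi^{-1}(r_p)W}\,\1_{\{r_1<\dots<r_p\}}\,\d r_2\cdots\d r_p\,\Lambda_p(\d\omega).
\end{equation}
By Proposition \ref{prop:Lambda}, the tree and $(r_2,\dots,r_p)$ have joint law
\[
\psi'(q)\,\bN\big[\sigma^pe^{-r_p\sigma};\T_{\psi,p}\in\cdot\big]\,\1_{\{r_1<\dots<r_p\}}\,\d r_2\cdots\d r_p .
\]
This is also what we get by sampling the tree from $\psi'(q)\sigma e^{-r_1\sigma}\bN$ and taking the increments $r_{i+1}-r_i$ to be independent exponential variables of rate $\sigma$. This proves the first statement. The second follows by integrating with respect to $\d q=\d r_1/\psi'(q)$, and the last from $\Gamma_p/p\to1$.
\end{proof}

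\begin{proof}[Proof of Theorem \ref{thm:II}]
Given $m$ and $\tilde S$, the law of $(Y_1,\dots,Y_p,Z_1,\dots,Z_{p-1})$ is
\[
m^{-p}\exp\Big(-\frac1m\int_0^{y_p}\tilde S_u\,\d u\Big)\,\tilde S_{y_p}\prod_{i=1}^{p-1}\1_{\{z_i\le y_i\}}\,\d\tilde S_{z_i}\ \d y .
\]
Apply \eqref{eq:M} with $t=y_p$. The exponential factors cancel, and the distribution of $(m,\omega)$ is
\begin{equation}\label{eq:lawII}
m^{-p}\,W K(W,\d m)\,\Lambda_p(\d\omega)=m^{-p}\,\P(\tau_W\in\d m)\,\Lambda_p(\d\omega).
\end{equation}
Since $\E[e^{-\psi(q)\tau_x}]=e^{-qx}$, Proposition \ref{prop:Lambda} gives
\[
\bM\big[m^pe^{-\psi(q)m}F(\T_p)\big]=\Lambda_p\big[e^{-qW}F(\Theta)\big]=\bN\big[\sigma^pe^{-\psi(q)\sigma}F(\T_{\psi,p})\big]
\]
for all $q>0$. By uniqueness of Laplace transforms, $(m,\T_p)$ under $\bM$ and $(\sigma,\T_{\psi,p})$ under $\bN$ have the same distribution. Disintegration yields the first statement.

Under \eqref{D}, the same calculation with \eqref{eq:mart} shows that, for every $m$, the law of $\omega$ is
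\begin{equation}\label{eq:lawD}
m^{-p}\,W\,\frac{f_m(-W)}{f_m(0)}\,\Lambda_p(\d\omega).
\end{equation}
This probability density is pointwise continuous in $m$, so Scheff\'e's lemma applies. The continuous version is unique because $n(\d m)=m^{-1}f_m(0)\,\d m$ has full support.
\end{proof}

\section{The distance to the limit}\label{sec:rate}

Throughout this section we assume \eqref{G}. By Theorem \ref{thm:I}, we may realize $\T_\psi$ as the completion of the union of the trees of construction (I). The measure $\mu$ is then the weak limit of the counting measure on the first $p$ leaves divided by $\psi(Q_p)$. We write $L_1$ for the length of $\T_{\psi,1}$. By Theorem \ref{thm:II}, $\chi_u(m)=\bN(L_1>u\mid\sigma=m)$.

\subsection{The remaining subtrees}

Let $\bN_q=e^{-\psi(q)\sigma}\bN$. By Theorem \ref{thm:I}, this is the distribution of the tree under $\int_q^\infty\bP_{q'}\,\d q'$. It has the same conditional laws given $\sigma$ as $\bN$. By Lemma \ref{lem:marg}, it is also the distribution of the L\'evy tree with mechanism $\psi_q$. Hence \cite[Corollary 1.4.2]{DLG02} shows that $v_q(h)=\bN_q(H>h)$ is determined by
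\begin{equation}\label{eq:v}
\int_{v_q(h)}^\infty\frac{\d\lambda}{\psi_q(\lambda)}=h .
\end{equation}

For $q\ge Q_1$, let $\T(q)$, $w(q)$ and $W(q)$ be the tree, its weight and its total weight after the last step $p$ such that $Q_p\le q$. Let $\F_q$ be generated by the construction up to that step. The next two lemmas are forms of known decompositions of L\'evy trees \cite{DLG05,DW07,AD}, which we derive from the algorithm.

\begin{lem}\label{lem:forest}
Work under $\bP_{q_0}$, and let $q$ be either a constant $q\ge q_0$ or one of the variables $Q_p$. Given $\F_q$, the subtrees of $\T_\psi$ grafted on $\T(q)$, with their grafting points, form a Poisson point process of intensity $w(q)\otimes\bN_q$. Their masses sum to $\sigma$.
\end{lem}

\begin{proof}
By the lack of memory and the superposition property, algorithm (I) is equivalent to the following branching rule. Each segment, with parameter $q'$ and weight $w$, independently receives children at the points $(z,q'')$ of a Poisson process of intensity $w(\d z)\1_{\{q''>q'\}}\d q''$. Such a child is a weighted segment of parameter $q''$ glued at $z$. Together with its descendants, it forms a copy of the construction under $\bP_{q''}$.

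The subtrees in question are generated by the children of the segments of $\T(q)$ whose parameter exceeds $q$. This gives the intensity $w(q)\otimes\int_q^\infty\bP_{q''}\,\d q''$. By the law of large numbers, the $\mu$-mass of such a subtree is the limit, as $q'\to\infty$, of the number of its leaves in $\T(q')$ divided by $\psi(q')$. This is its mass as a sample of $\bN_q$. Finally $\mu(\T(q))=0$, since no later leaf falls in $\T(q)$.
\end{proof}

For $x\in\T_\psi$, let $\sigma_x$ and $H_x$ be the mass and the height of the subtree above $x$. Let $\ell$ be the length measure of $\T_\psi$.

\begin{lem}\label{lem:cut}
Under $\bN_q(\d\T)\,\ell(\d x)$, the distribution of $\big((d(\rho,x),\sigma-\sigma_x),(\sigma_x,H_x)\big)$ is the product of the distribution of $(L_1,\sigma)$ under $\sigma\bN_q$ and that of $(\sigma,H)$ under $\bN_q$.
\end{lem}

\begin{proof}
Given the tree, a point $x$ of its skeleton belongs to $\T_{\psi,1}$ with probability $\sigma_x/\sigma>0$. So for $F,G\ge0$,
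\[
\bN_q\left[\int\ell(\d x)\,F(d(\rho,x),\sigma-\sigma_x)\,G(\sigma_x,H_x)\right]
=\bN_q\left[\sigma\int_{\T_{\psi,1}}\ell(\d x)\,F(d(\rho,x),\sigma-\sigma_x)\,\frac{G(\sigma_x,H_x)}{\sigma_x}\right].
\]
Now $\sigma\bN_q=\bP_q/\psi'(q)$. By Lemma \ref{lem:forest}, under this measure $\T_{\psi,1}$ has length distributed as $e^{-\psi'(q)t}\d t$, and the subtrees grafted along it have stationary independent increments. Cutting at $x$ and writing $t=t_1+t_2$ gives two pieces whose joint distribution is $\sigma\bN_q\otimes\sigma\bN_q$. The right-hand side is thus $\bN_q[\sigma F(L_1,\sigma)]\,\bN_q[G(\sigma,H)]$.
\end{proof}

\subsection{An exact formula}

\begin{prop}\label{prop:exact}
For all $p\ge1$ and $q,h>0$,
\[
\bN\big[\sigma^pe^{-\psi(q)\sigma};D_p\le h\big]=\bN\big[\sigma^pe^{-\psi(q+v_q(h))\sigma}\big].
\]
\end{prop}

\begin{proof}
We compute the distribution of $r=\psi(Q_p)$ on $\{D_p\le h\}$, under $\int\bP_{q_1}\d q_1$, in two ways. Write $q=\psi^{-1}(r)$. By Theorem \ref{thm:I}, its density with respect to $r^{p-1}\d r/(p-1)!$ is the left-hand side. By Lemma \ref{lem:forest}, the event $\{D_p\le h\}$ has probability $\exp(-W_pv_{Q_p}(h))$ given the first $p$ steps. By \eqref{eq:lawI}, the density is therefore also $\Lambda_p[e^{-(q+v_q(h))W}]$, which is the right-hand side by Proposition \ref{prop:Lambda}. Both sides are continuous in $q$, so they agree for all $q$.
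\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $\psi(\lambda)=\lambda^\alpha$, so that $n(\d m)$ is proportional to $m^{-1-1/\alpha}\d m$. Under the probability measure proportional to $\sigma^pe^{-\sigma}\bN$, the mass $\sigma$ has the law of $G_p$. By scaling, $\alpha D_p$ has the law of $G_p^{1-1/\alpha}D_{\alpha,p}$. Proposition \ref{prop:exact} with $q=1$ gives
\[
\P\big(G_p^{1-1/\alpha}D_{\alpha,p}\le\alpha h\big)=s^{p-1/\alpha},\qquad\text{where }s=(1+v_1(h))^{-\alpha}.
\]
The substitution $t=(1+\lambda)^{-\alpha}$ in \eqref{eq:v} gives $\alpha h=\int_0^st^{-1/\alpha}(1-t)^{-1}\d t$, which proves the identity in law. This integral equals $-\log(1-s)+\kappa_\alpha+o(1)$ as $s\uparrow1$. The limit follows, since $p(1-B_p)$ converges in law to a standard exponential variable and $G_p/p-1$ is of order $p^{-1/2}$.
\end{proof}

\subsection{Conditioning on the mass}

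For a general $\psi$, we have neither scaling nor a local limit theorem with which to fix the mass. Instead, we will reveal the masses of all the subtrees grafted on $\T(q)$, and show that they say little about which subtrees are high. We begin with some elementary estimates. Write $b=\psi'(q)$ and $h(q,y)=\delta(q)+y/b$.

\begin{lem}\label{lem:est}
$\mathrm{(i)}$ For all $q,\lambda>0$, we have $b\lambda\le\psi_q(\lambda)\le b\lambda(1+\lambda/q)$.

$\mathrm{(ii)}$ As $q\to\infty$, uniformly in $|y|\le\frac12\log q$, we have $h(q,y)>0$ and $b\,v_q(h(q,y))\sim e^{-y}$.

$\mathrm{(iii)}$ If $q'=(1+\varepsilon)q$ with $\varepsilon\ge0$, then $1\le\psi'(q')/b\le1+\varepsilon$. Moreover $b\,|\delta(q')-\delta(q)|=O(\varepsilon\log q)$ as $q\to\infty$, uniformly in $\varepsilon$.
\end{lem}

\begin{proof}
The function $\psi'$ is non-negative, increasing and concave, so $\psi'(x)\le\psi'(cx)\le c\,\psi'(x)$ for $c\ge1$. This gives (i) and the first part of (iii). It also gives $\psi'(1)\le b\le q\psi'(1)$ for $q\ge1$, and $\psi_q\le\psi_{q'}\le(1+\varepsilon)\psi_q$.

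By (i), $0\le1/\lambda-b/\psi_q(\lambda)\le1/q$. Hence, uniformly for $|\log V|\le\frac23\log q$,
\[
b\int_{V/b}^{1/b}\frac{\d\lambda}{\psi_q(\lambda)}=-\log V+O(q^{-1/3}).
\]
For $q$ large and $|y|\le\frac12\log q$, the left-hand side equals $y$ for some such $V$. Then $h(q,y)=\int_{V/b}^\infty\d\lambda/\psi_q(\lambda)>0$ and $v_q(h(q,y))=V/b$, which proves (ii).

For (iii), write
\[
\delta(q)-\delta(q')=\int_{1/b}^\infty\Big(\frac1{\psi_q}-\frac1{\psi_{q'}}\Big)\d\lambda-\int_{1/\psi'(q')}^{1/b}\frac{\d\lambda}{\psi_{q'}} .
\]
Both integrands are non-negative, and the second integral is at most $\varepsilon/b$. In the first, the range $\lambda\le q$ contributes at most $\varepsilon\log(qb)/b$. For $\lambda>q$, concavity gives
\[
\psi_{q'}(\lambda)-\psi_q(\lambda)=\int_q^{q'}\big(\psi'(t+\lambda)-\psi'(t)\big)\d t\le\varepsilon q\,\psi_q'(\lambda).
\]
So this range contributes at most $\varepsilon q\int_q^\infty\psi_q'/\psi_q^2=\varepsilon q/\psi_q(q)\le\varepsilon/b$.
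\end{proof}

The following second-moment bound is the main step. Let $\gamma=1/(3C+3)$, where $C$ is the constant of Lemma \ref{lem:doubling}.

\begin{prop}\label{prop:second}
Fix $y\in\R$. Let $h=h(q,y)$ and $\varphi(m)=\bN(H>h\mid\sigma=m)$. Then, as $q\to\infty$,
\[
\bN_q[\varphi(\sigma)]\sim e^{-y}/b\qquad\text{and}\qquad\bN_q\big[\varphi(\sigma)^2\big]=O(q^{-\gamma}/b).
\]
\end{prop}

\begin{proof}
We have $\bN_q[\varphi(\sigma)]=v_q(h)$, so the first assertion is Lemma \ref{lem:est}(ii). For the second, set
\[
u=\frac{\log q}{3b},\qquad h_2=h-u,\qquad h_1=h_2-\frac1b,\qquad A=\{x\in\T_\psi:h_1<H_x\le h_2\},
\]
and $v_i=v_q(h_i)$. By Lemma \ref{lem:est}(ii), $h_1>0$ for $q$ large and $v_1=O(q^{1/3}/b)$.

Along a geodesic from the root to a highest point, $H_x=H-d(\rho,x)$. This has two consequences. First, $\ell(A)\ge J$, where $J=(H\wedge h_2-h_1)_+\le1/b$. Second, on $\{H>h\}$, the set $A$ contains an interval of length $1/b$ whose points are at distance more than $u$ from the root. Using the second fact and then Lemma \ref{lem:cut},
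\begin{align*}
b^{-1}\,\bN_q\big[\varphi(\sigma)^2\big]&=b^{-1}\,\bN_q\big[\varphi(\sigma);H>h\big]\le\bN_q\big[\varphi(\sigma)\,\ell(\{x\in A:d(\rho,x)>u\})\big]\\
&=\int\bN_q(\sigma\in\d m',\,h_1<H\le h_2)\ \bN_q\big[\sigma\,\varphi(\sigma+m')\,\chi_u(\sigma)\big].
\end{align*}
Let $\eta=q^{-\gamma}$. By Lemma \ref{lem:doubling}, $\chi_u\le\eta+\eta^{-C}\chi_{2u}$. Under $\sigma\bN_q$, the length $L_1$ is distributed as $e^{-bt}\d t$, so $\bN_q[\sigma\chi_{2u}(\sigma)]=e^{-2bu}/b=q^{-2/3}/b$. Using $\varphi\le1$ for the term in $\chi_{2u}$, and Lemma \ref{lem:cut} again for the term in $\eta$, we get
\begin{equation}\label{eq:second}
b^{-1}\,\bN_q\big[\varphi(\sigma)^2\big]\le\eta\,\bN_q\big[\varphi(\sigma)\ell(A)\big]+\eta^{-C}v_1\,q^{-2/3}/b .
\end{equation}
The last term is $O(q^{C\gamma-1/3}/b^2)=O(q^{-\gamma}/b^2)$.

It remains to show that $\bN_q[\varphi(\sigma)\ell(A)]=O(1/b^2)$. Since $\varphi\le1$ and $J\le\min(\ell(A),1/b)$,
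\[
\bN_q\big[\varphi(\sigma)\ell(A)\big]\le v_q(h)/b+\bN_q[\ell(A)]-\bN_q[J].
\]
Lemma \ref{lem:cut} gives $\bN_q[\ell(A)]=(v_1-v_2)/b$, while \eqref{eq:v} gives
\[
\bN_q[J]=\int_{h_1}^{h_2}v_q(t)\,\d t=\int_{v_2}^{v_1}\frac{\lambda\,\d\lambda}{\psi_q(\lambda)} .
\]
By Lemma \ref{lem:est}(i), $1/b-\lambda/\psi_q(\lambda)\le\lambda/(bq)$. The difference of these two means is therefore at most $v_1^2/(2bq)=O(q^{-1/3}/b^3)$. As $v_q(h)=O(1/b)$ and $b\ge\psi'(1)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We work under $\bP_1$. By Theorem \ref{thm:I}, the law of $\sigma$ is then equivalent to $n$ and has finite mean, and the conditional law of the marginals given $\sigma$ is the same as under $\bN$. For $q\ge1$, let $D(q)$ be the Hausdorff distance between $\T(q)$ and $\T_\psi$. This is the largest height of a subtree grafted on $\T(q)$.

Let $(m_i)$ be the masses of these subtrees, and let $\G_q$ be generated by $\F_q$ and $(m_i)$. By Lemma \ref{lem:forest}, $\sigma$ is $\G_q$-measurable, and
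\[
\bE_1[\sigma\mid\F_q]=W(q)\,\bN_q[\sigma]=W(q)/\psi'(q).
\]
Since $\sigma$ is a function of the whole construction, martingale convergence gives $W(q)/\psi'(q)\to\sigma$ almost surely along any sequence $q\uparrow\infty$.

Fix $y$, and let $h$ and $\varphi$ be as in Proposition \ref{prop:second}. Given $\G_q$, the subtrees are independent with laws $\bN(\,\cdot\mid\sigma=m_i)$. With $\Sigma_j(q)=\sum_i\varphi(m_i)^j$, we obtain
\[
\big|\bP_1(D(q)\le h\mid\G_q)-e^{-\Sigma_1(q)}\big|=\Big|\prod_i(1-\varphi(m_i))-\prod_ie^{-\varphi(m_i)}\Big|\le\Sigma_2(q).
\]
The formulas for the mean and variance of a Poisson sum, with Proposition \ref{prop:second}, give
\[
\bE_1\Big[\big(\Sigma_1(q)-W(q)v_q(h)\big)^2\Big]=\bE_1[\Sigma_2(q)]=\psi'(q)\,\bE_1[\sigma]\,\bN_q\big[\varphi(\sigma)^2\big]=O(q^{-\gamma}).
\]
These bounds are summable along $q_k=k^{2/\gamma}$. Almost surely, therefore, $\Sigma_2(q_k)\to0$ and $\Sigma_1(q_k)\to\sigma e^{-y}$, so that
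\[
\bP_1\big(D(q_k)\le h(q_k,y)\mid\G_{q_k}\big)\longrightarrow\exp(-\sigma e^{-y}).
\]
Take conditional expectations given $\sigma$, and use conditional dominated convergence. We find that, for $n$-almost every $m$,
\begin{equation}\label{eq:subseq}
\bP_1\big(D(q_k)\le h(q_k,y)\mid\sigma=m\big)\longrightarrow\exp(-me^{-y})
\end{equation}
for all rational $y$. By monotonicity, this extends to all real $y$.

Fix such an $m$ and condition on $\sigma=m$. By Theorem \ref{thm:I}, the number of leaves of $\T(q')$ is one plus a Poisson variable of mean $m(\psi(q')-\psi(1))$. For $p$ large, let $q=\psi^{-1}(p/m)$ and let $k$ be such that $q_k\le q<q_{k+1}$. By convexity,
\[
\psi(q_{j+1})/\psi(q_j)\ge q_{j+1}/q_j\ge1+1/j\quad\text{for all }j,\qquad\text{and}\qquad p\ge m\psi(1)k^{2/\gamma}\gg k^2 .
\]
Chebyshev's inequality shows that $\T(q_{k-1})\subset\T_p\subset\T(q_{k+2})$ with probability tending to $1$. On this event,
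\[
D(q_{k+2})\le D_p\le D(q_{k-1}).
\]
Finally $q_{k+2}/q_{k-1}=1+O(1/k)$ and $\log q_k=O(\log k)$. By Lemma \ref{lem:est}(iii), for $j\in\{k-1,k+2\}$ we have $h(q,y)=h(q_j,y+o(1))$. The theorem now follows from \eqref{eq:subseq} and the continuity of the limit in $y$.
\end{proof}

\section{Complements and connections}\label{sec:compl}

\subsection{A compact L\'evy tree without densities}

The kernel $K$ cannot be replaced by a density in general. The following example is of the lacunary type used by Orey \cite{Orey}. Take $a=\beta=0$, $x_k=2^{-4^k}$ and $\nu=\sum_{k\ge1}8^kx_k^{-1}\delta_{x_k}$. Then $\int x^2\nu(\d x)<\infty$ and $\int x\,\nu(\d x)=\infty$. For $\lambda\ge1/x_k$ we have $\psi(\lambda)\ge8^k\lambda/e$. The integral of $1/\psi$ over $[1/x_k,1/x_{k+1}]$ is therefore $O(2^{-k})$, and \eqref{G} holds.

However, $x_j/x_k$ is an integer for $j\le k$, and $x_k^2\ge x_j^{1/2}$ for $j>k$. Hence
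\[
-\log\big|\E\big[e^{2\pi\mathrm iX_t/x_k}\big]\big|=t\sum_{j>k}\frac{8^j}{x_j}\Big(1-\cos\frac{2\pi x_j}{x_k}\Big)\le2\pi^2t\sum_{j>k}8^jx_j^{1/2}\underset{k\to\infty}{\longrightarrow}0 .
\]
By the Riemann--Lebesgue lemma, $X_t$ has no density for any $t>0$. Formula \eqref{eq:mart} has no meaning for this tree, but Theorems \ref{thm:I}, \ref{thm:II} and \ref{thm:rate} all apply to it.

\subsection{The Mittag-Leffler Markov chain}

Assume \eqref{D}, and let $U(\d x)=\int_0^\infty\P(S_t\in\d x)\,\d t$ be the potential measure of $S$ on $\R_+$. In construction (II), set $W_0=0$ and $W_p=\tilde S_{Y_p}$. Integrating the gluing points out of \eqref{eq:lawD} produces the factor $W_1\cdots W_{p-1}$. It follows that $(W_p)_{p\ge0}$ is a time-homogeneous Markov chain with transition kernel
\[
\frac{x'f_m(-x')}{m\,f_m(-x)}\,U(\d x'-x),\qquad x'\ge x .
\]
Given this chain, the segments with their weights are independent. The $p$th one has the distribution $\d l\,\P((S_u)_{u\le l}\in\cdot)$ conditioned on $S_l=W_p-W_{p-1}$. So the L\'evy tree of mass $m$ can be built, as in \cite{GH}, from the increments of an increasing Markov chain.

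Now let $\psi(\lambda)=\lambda^\alpha$ and $m=1$. Then $U(\d x)=x^{\alpha-2}\d x/(\alpha\Gamma(\alpha-1))$. By \eqref{eq:kendall} and scaling, $f_1(-x)=g_{1/\alpha}(x)/\alpha$ for $x\ge0$, where $g_{1/\alpha}$ is the Mittag-Leffler density, that is, the density of $\tau_1^{-1/\alpha}$. The transition density becomes
\[
\frac{(x'-x)^{\alpha-2}\,x'\,g_{1/\alpha}(x')}{\alpha\,\Gamma(\alpha-1)\,g_{1/\alpha}(x)} .
\]
This is the transition density in \cite[Lemma 1.1]{GH}, with $\alpha$ replaced by the conjugate exponent $\alpha/(\alpha-1)$. Mittag-Leffler chains also govern the weights in the gluing constructions of S\'enizergues \cite{Sen}.

\begin{thebibliography}{99}
\small
\bibitem{AD} R.~Abraham and J.-F.~Delmas. The forest associated with the record process on a L\'evy tree. \emph{Stochastic Process. Appl.} 123 (2013).

\bibitem{Aldous} D.~Aldous. The continuum random tree I. \emph{Ann. Probab.} 19 (1991).

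\bibitem{AMP} D.~Aldous, G.~Miermont and J.~Pitman. The exploration process of inhomogeneous continuum random trees, and an extension of Jeulin's local time identity. \emph{Probab. Theory Related Fields} 129 (2004).

\bibitem{Bertoin} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BRcomp} A.~Blanc-Renaudie. Compactness and fractal dimensions of inhomogeneous continuum random trees. arXiv:2012.13058.

\bibitem{BR} A.~Blanc-Renaudie. Limit of trees with fixed degree sequence. arXiv:2110.03378.

\bibitem{CH} N.~Curien and B.~Haas. Random trees constructed by aggregation. \emph{Ann. Inst. Fourier} 67 (2017).

\bibitem{DLG02} T.~Duquesne and J.-F.~Le Gall. \emph{Random Trees, L\'evy Processes and Spatial Branching Processes}. Ast\'erisque 281, 2002.

\bibitem{DLG05} T.~Duquesne and J.-F.~Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005).

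\bibitem{DW07} T.~Duquesne and M.~Winkel. Growth of L\'evy trees. \emph{Probab. Theory Related Fields} 139 (2007).

\bibitem{DW26} T.~Duquesne and M.~Winkel. Mass erasure on measured $\R$-trees, applications to L\'evy forests. arXiv:2608.09856.

\bibitem{GH} C.~Goldschmidt and B.~Haas. A line-breaking construction of the stable trees. \emph{Electron. J. Probab.} 20 (2015). arXiv:1407.5691.

\bibitem{GHill} C.~Goldschmidt and L.~Hill. The stable trees revisited. arXiv:2512.17533.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LGLJ} J.-F.~Le Gall and Y.~Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998).

\bibitem{Orey} S.~Orey. On continuity properties of infinitely divisible distribution functions. \emph{Ann. Math. Statist.} 39 (1968).

\bibitem{RW} F.~Rembart and M.~Winkel. A binary embedding of the stable line-breaking construction. arXiv:1611.02333.

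\bibitem{Sen} D.~S\'enizergues. Growing random graphs with a preferential attachment structure. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022).

\bibitem{Wang} M.~Wang. Stable trees as mixings of inhomogeneous continuum random trees. arXiv:2211.07253.
\end{thebibliography}

\end{document}
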